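# Pencils on normal surface singularities: a short proof by covering spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgado and Maugendre characterized the special fibres of a pencil on a normal surface singularity by their topology, by their Milnor numbers, and by the position of the critical locus on the minimal resolution of the pencil. We give a short proof of all four of their theorems. The main step uses only that a connected finite covering of a punctured disc times a disc is cyclic, and that a modification of smooth surfaces is a sequence of blow-ups. The topological statement then follows by computing one Euler characteristic in two ways.

## 1. The theorem

Let $(Z,z)$ be a germ of normal complex surface, and let $\pi=(f,g):(Z,z)\to(\mathbb C^2_{u,v},0)$ be a finite morphism of degree $d$. For $w=(w_1:w_2)\in\mathbb P^1$ put $\phi_w=w_2f-w_1g$. The divisor $\Phi_w$ of $\phi_w$ is a *fibre* of the pencil. The *critical divisor* $C=\sum n_\Gamma\Gamma$ is the divisor of $df\wedge dg$.

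For a branch $\Gamma$, let $I(\phi,\Gamma)\in\mathbb N\cup\{\infty\}$ be the order of $\phi$ on the normalization of $\Gamma$, and extend $I$ linearly to effective divisors. A reduced fibre with $r$ branches and delta invariant $\delta$ has Milnor number $\mu=2\delta-r+1$ [BG, Prop. 1.2.1]. A non-reduced fibre has $\mu=\infty$.

Let $M$ be the link of $(Z,z)$. Let $K_w\subset M$ be the oriented link of $\Phi_w$, weighted by the multiplicities of the branches. Two fibres have the *same topological type* if a diffeomorphism of $M$ carries one link to the other, respecting orientations and weights.

A *good resolution of the pencil* is a resolution $\rho:(Y,E)\to(Z,z)$ such that $E$ has smooth components and normal crossings, and $h=f/g$ lifts to a holomorphic map $Y\to\mathbb P^1$. We fix the *minimal* one: no $(-1)$-curve can be contracted without losing these properties. We also write $f,g,h$ for the lifts to $Y$, and denote strict transforms by a tilde. Let $\mathcal D$ be the union of the *dicritical* components of $E$, those on which $h$ is not constant.

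A **zone** is a connected component of a fibre of $h|_E$. It is **ordinary** if it is a single point at which $E$ is smooth and $h|_E$ is unramified. Otherwise it is **special**. The special zones are finite in number. They are

- the connected components of $\overline{E\setminus\mathcal D}$, and
- outside these components, the singular points of $\mathcal D$ and the critical points of $h|_{\mathcal D}$.

These are the special zones of [DM] (see the remark at the end of §2). A value $e\in\mathbb P^1$ is *special* if $e=h(\Delta)$ for some special zone $\Delta$, and *generic* otherwise.

**Theorem** (Delgado–Maugendre [DM, Theorems 1–4]).

1. *Any two generic fibres have the same topological type; in fact their links are ambient isotopic. No special fibre has this type.*
2. *Let $\Delta$ be a special zone. Then $\widetilde\Phi_e$ meets $\Delta$ if and only if $e=h(\Delta)$.*
3. *Every special zone meets the strict transform of a branch of $C$. Conversely, for every branch $\Gamma$ of $C$, the curve $\widetilde\Gamma$ meets a special zone $\Delta$, and $e=h(\Delta)$ is the unique value such that $I(\phi_e,\Gamma)>I(\phi_w,\Gamma)$ for all $w\ne e$.*
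4. *For $e\in\mathbb P^1$,*
$$e\text{ is special}\iff I(\phi_e,C)>\min_w I(\phi_w,C)\iff\mu(\phi_e)>\min_w\mu(\phi_w).$$

### Previous results and proofs

The case $Z=\mathbb C^2$ is due to Lê–Weber [LW] and Delgado–Maugendre [DM0]. Snoussi [S] treated hyperplane sections and polar curves of normal surfaces. Bondil–Lê [BL] characterized the general elements of an ideal by minimality of $\mu$, and Bondil [B1, §4] deduced the characterization by the discriminant. These last two results give (4), which concerns values rather than individual zones.

The proof of the full theorem in [DM] uses three substantial inputs:

- Neumann's plumbing calculus [N], for (1);
- the theorems of Lê–Maugendre–Weber [LMW] and Michel [Mi], which locate the critical curve by Hironaka quotients, for (3);
- the Bondil–Lê theorem, for (4).

It combines them with a maximum principle on the dual graph, auxiliary resolutions, a case analysis of the zones, and a continued-fraction computation on chains.

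Cherik [Ch] later reproved Michel's theorem from a formula for inner rates and a study of their growth. This gives another route to one of the inputs. Barranco Mendoza–Snoussi [BS] study the extension to reduced surfaces. García Barroso–Popescu-Pampu [GP] use part of (4), quoting it from [DM].

### What is new

The contribution is the proof, which uses none of the inputs or graph arguments just listed. Lemma 1 treats all zones at once, on $Y$ itself. It gives (2), (3) and the first equivalence of (4). Part (1) is then reduced to that equivalence, without recovering a resolution graph from a link.

Besides textbook complex analysis, algebra and topology, we use two classical facts about surfaces. The first is Mumford's description of the link, stated in §4. The second is the following.

> **Factorization** [BPV, Ch. III, §4]. A proper bimeromorphic holomorphic map between smooth surfaces is, locally on the target, a finite sequence of point blow-ups.

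The individual techniques are classical. Lifting a projection to the blow-up of $\mathbb C^2$ appears, for example, in [B2, Lemma 10.4]. Extracting a root along a smooth branch curve is the simplest case of the Jung–Abhyankar argument. Section 4 adapts Alexander's construction of open books from braids [Al] and A'Campo's Euler characteristic computation [AC].

### Conventions

We take a representative $\pi:Z\to B$ that is finite over a small ball, with $\pi^{-1}(0)=\{z\}$ and $Z\setminus\{z\}$ smooth. After shrinking $B$, the curve $\pi(C)$ is smooth away from $0$. At each point of a branch $\Gamma$ of $C$ other than $z$, the map $\pi$ then has the usual local form
$$(x,y)\mapsto(x,y^{n_\Gamma+1}).\tag{$*$}$$

A linear change of $(f,g)$ composes $h$ with an automorphism of $\mathbb P^1$. It does not affect $Y$, $C$ or the zones. We may therefore move any given value to $0$, so that its fibre is $\{f=0\}$. A unitary change suffices.

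## 2. Zones and the critical locus

Write $D_\eta$ for the open disc of radius $\eta$, and $D_\eta^*=D_\eta\setminus\{0\}$.

**Lemma 1.** *Let $\Delta$ be a zone and $e=h(\Delta)$.*

*(a) $\widetilde\Phi_e$ meets $\Delta$.*

*(b) $\widetilde C$ meets $\Delta$ if and only if $\Delta$ is special.*

*Proof.* Assume $e=0$. On $\{h\neq\infty\}\subset Y$ consider the map
$$q=(g,h).$$
Since $f=gh$, the zero set of $g$ in this region is exactly $E$. Off $E$, the map $q$ is $\pi$ followed by the coordinate change $(u,v)\mapsto(v,u/v)$. So off $E$ it is open, has finite fibres, and has critical set $\widetilde C$.

Since $\pi\circ\rho$ is proper, $q$ is proper over $U=D_\eta\times D_\eta$ for small $\eta$. Let $V$ be the connected component of $q^{-1}(U)$ containing $\Delta$. Then $q:V\to U$ is proper. The set $\Delta$ is open and closed in the compact fibre $q^{-1}(0,0)$. By properness, the sets $V$ therefore form a basis of neighbourhoods of $\Delta$ as $\eta\to0$.

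The manifold $V\setminus E$ is connected. The map
$$q^\circ:V\setminus E\longrightarrow D_\eta^*\times D_\eta$$
induced by $q$ is proper and open, hence surjective.

(a) By surjectivity, every $V$ contains a point with $g\ne0$ and $h=0$. Such a point lies on $\widetilde\Phi_0$. Hence the closed set $\widetilde\Phi_0$ meets $\Delta$.

(b) Suppose that $\Delta$ is ordinary. Near this point $g$ vanishes exactly on the smooth curve $E$, so $g=s^m$ for a suitable reduced equation $s$ of $E$. As $h|_E$ is unramified, $(s,h)$ are local coordinates. Thus
$$f=s^mh,\qquad g=s^m,\qquad df\wedge dg=m\,s^{2m-1}\,dh\wedge ds.\tag{$**$}$$
The last form has no zeros off $E$, so $\widetilde C$ misses $\Delta$.

Conversely, suppose that $\widetilde C$ misses $\Delta$, and choose $V$ disjoint from $\widetilde C$. Then $q^\circ$ is a connected unramified covering, of some finite degree $m$. Its base has fundamental group $\mathbb Z$, so it is isomorphic to the covering $(s,t)\mapsto(s^m,t)$. In other words, $g$ has a holomorphic $m$-th root $s$ on $V\setminus E$ such that $(s,h)$ maps $V\setminus E$ biholomorphically onto $D^*_{\eta^{1/m}}\times D_\eta$.

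Being bounded, $s$ extends holomorphically to $V$. The map
$$\sigma=(s,h):V\longrightarrow D_{\eta^{1/m}}\times D_\eta$$
is bimeromorphic, and it is proper because $q$ is. By Factorization it is a sequence of point blow-ups. The sequence is finite, since every contracted curve is a component of $E$.

Suppose the sequence is not empty, and contract in $Y$ the exceptional curve of its last blow-up. The function $h$ remains holomorphic, because it is a coordinate on the bidisc. The exceptional divisor still has smooth components and normal crossings, because over the bidisc it is the total transform of the smooth curve $\{s=0\}$ under point blow-ups. This contradicts the minimality of $Y$.

So $\sigma$ is an isomorphism. Then $(s,h)$ are coordinates on $V$ with $E=\{s=0\}$, and $\Delta$ is ordinary. ∎

**Proof of (2).** One direction is Lemma 1(a). The other holds because $h\equiv e$ on $\widetilde\Phi_e$. ∎

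**Proof of (3).** The zones partition $E$, so both assertions about meeting zones follow from Lemma 1(b).

Let $\widetilde\Gamma$ meet $\Delta$, and assume $e=h(\Delta)=0$. On $\widetilde\Gamma$ we have $f=gh$, where $h$ vanishes at the point over $z$. Also $g\not\equiv0$ on $\Gamma$, since $\pi$ is finite. Hence $I(g,\Gamma)<I(f,\Gamma)$. For every $w\ne0$ it follows that
$$I(\phi_w,\Gamma)=I(g,\Gamma)<I(\phi_0,\Gamma).$$
This is the required inequality, and it can hold for only one value $e$. ∎

**Remark.** A critical point of $h|_{\mathcal D}$ that lies on $\overline{E\setminus\mathcal D}$ is part of a larger zone and is not counted separately. This does not affect the set of special values. It is the convention under which the theorem is proved in [DM] (see Proposition 5 there), and it is necessary.

For example, take $f=y^3$ and $g=x^2(y+x^2)$ on $\mathbb C^2$. The blow-up $y=xt$ gives $h=t^3/(t+x)$, so $t=0$ is a critical point on the dicritical curve $\{x=0\}$. It is also a base point of the pencil. Blowing it up separates $\widetilde\Phi_0=\{t=0\}$ from that dicritical curve.

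## 3. Intersection numbers and Milnor numbers

The next formula is due to Lê (see [S, Lemma 4.4] and [B1, §4]). We include a proof for completeness.

**Lemma 2.** *For every $w$, $\ I(\phi_w,C)=\mu(\phi_w)+d-1$. In particular, $I(\phi_w,C)$ is finite exactly when $\Phi_w$ is reduced.*

*Proof.* Assume $\phi_w=f$. The normal two-dimensional ring $\mathcal O_{Z,z}$ is Cohen–Macaulay, hence free of rank $d$ over $\mathbb C\{u,v\}$. Let $\mathfrak d(u,v)$ be the discriminant of its trace form. In the local model $(*)$, the Jacobian and the discriminant both vanish to order $n_\Gamma$. So the divisor of $\mathfrak d$ is $\pi_*C$, and the projection formula gives
$$I(f,C)=\operatorname{ord}_v\mathfrak d(0,v).$$

Now $\mathfrak d(0,v)$ is the discriminant of the free $\mathbb C\{v\}$-algebra $A=\mathcal O_{Z,z}/(f)$. If $\Phi_w$ is not reduced, this discriminant is zero and both sides of the formula are infinite.

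Otherwise $A$ has normalization $\bar A=\prod_{i=1}^r\mathbb C\{v^{1/d_i}\}$, with $\sum d_i=d$. The discriminant of $\bar A$ has order $\sum(d_i-1)=d-r$. The determinant of the inclusion $A\subset\bar A$ has order $\dim\bar A/A=\delta$. So the discriminant of $A$ has order $2\delta+d-r=\mu+d-1$. ∎

**Proof of (4).** Let $\Gamma$ be a branch of $C$. By the proof of (3), the function $w\mapsto I(\phi_w,\Gamma)$ is constant and finite except at one special value, where it is larger. By (3), every special value arises in this way from some branch.

Summing over the branches, $I(\phi_w,C)$ has the same finite value at all generic $w$, and a larger value at each special $w$. This is the first equivalence. Lemma 2 gives the second. ∎

## 4. The topology of the fibres

We use the model $M=\pi^{-1}(S^3_\varepsilon)$, $K_w=M\cap\Phi_w$, with $\varepsilon$ small for the curves under consideration.

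This agrees with the model given by a Euclidean sphere, by the standard argument (compare [Du]). Put $r_0=|f|^2+|g|^2$, and let $r_1$ be the squared distance to $z$ in an embedding. By curve selection, their differentials are nonzero and never point in opposite directions near $z$, both on $Z\setminus\{z\}$ and on each punctured curve considered. The levels $(1-t)r_0+tr_1=\varepsilon^2$ then give an isotopy between the two models.

For a space $X$ and a class $\theta\in H^1(X;\mathbb Z)$, let $\chi(X,\theta)$ be the Euler characteristic of the associated $\mathbb Z$-covering of $X$. The proofs below show that its rational homology is finite-dimensional in the cases we use. Put $X_w=M\setminus K_w$, and let $\theta_w$ be the class of $\phi_w/|\phi_w|:X_w\to S^1$.

**Lemma 3.** *If $\Phi_w$ is reduced, then $\chi(X_w,\theta_w)=d-I(\phi_w,C)$.*

*Proof.* Assume $\phi_w=f$. Identify $S^3_\varepsilon\setminus\{u=0\}$ with $S^1\times D_\varepsilon$ by $(u/|u|,v)$. Then $\pi$ becomes the $d$-sheeted branched covering
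$$(f/|f|,\,g):X_w\longrightarrow S^1\times D_\varepsilon.$$

Let $\Gamma$ be a branch of $C$. By Lemma 2, $k=I(f,\Gamma)$ is finite, so we can parametrize $\Gamma$ with $f=t^k$. For small $t\ne0$, the function $|f|^2+|g|^2$ has positive derivative along the rays of the $t$-plane. So $t/|t|$ identifies $\Gamma\cap M$ with a circle, and $f/|f|$ restricts to a $k$-fold covering $\Gamma\cap M\to S^1$.

The branch set in $S^1\times D_\varepsilon$ is therefore a closed braid. Its preimage in $\mathbb R\times D_\varepsilon$ consists of finitely many disjoint graphs over $\mathbb R$, which a level-preserving diffeomorphism straightens. Hence the $\mathbb Z$-covering of $X_w$ is homeomorphic to $\mathbb R\times F$, where $F=M\cap\{f\in\mathbb R_{>0}\}$.

The surface $F$ is a $d$-sheeted branched covering of $D_\varepsilon$. Each $\Gamma$ contributes $I(f,\Gamma)$ ramification points, of index $n_\Gamma+1$ by $(*)$. Riemann–Hurwitz gives $\chi(F)=d-\sum n_\Gamma I(f,\Gamma)$. ∎

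When $H^1(M;\mathbb Z)\neq0$, the class $\theta_w$ is not determined by its values on meridians, so an equivalence of links need not preserve it. The next lemma shows that this does not matter.

Let $w$ be generic. By $(**)$, the fibre $\Phi_w$ is reduced, and $\widetilde\Phi_w$ is smooth and meets $E$ transversally at smooth points. For each component $E_i$ of $E$, let $E_i^\circ$ be obtained by removing small open discs around the points where $E_i$ meets the rest of $E\cup\widetilde\Phi_w$. We use Mumford's description of the link [Mu, §I], with the circles $K_w$ removed:

> The matrix $(E_i\cdot E_j)$ is negative definite. The space $X_w$ deformation retracts onto a union of circle bundles $N_i\to E_i^\circ$, glued along boundary tori. The fibre $\gamma_i$ of $N_i$ is a small positive loop around $E_i$. If $\ell_P$ is the positive meridian of the branch of $\widetilde\Phi_w$ through $P$, then for each $i$
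> $$\sum_j(E_i\cdot E_j)\,\gamma_j+\sum_{P\in E_i\cap\widetilde\Phi_w}\ell_P=0\quad\text{in }H_1(X_w;\mathbb Z).$$

To see the relation, perturb $E_i$ to a smooth real surface transverse to $E\cup\widetilde\Phi_w$, and remove small discs around the intersection points. The boundary of what remains gives the relation.

**Lemma 4.** *Let $w$ be generic, and let $\theta\in H^1(X_w;\mathbb Z)$ take the value $1$ on every positive meridian of $K_w$. Then $\chi(X_w,\theta)=\chi(X_w,\theta_w)$.*

*Proof.* By the relation above, the integers $m_i=\theta(\gamma_i)$ satisfy
$$\sum_j(E_i\cdot E_j)\,m_j=-E_i\cdot\widetilde\Phi_w\qquad\text{for all }i.$$
This system has a unique solution, and $\theta_w$ also satisfies the hypothesis. Therefore
$$m_i=\theta_w(\gamma_i)=\operatorname{ord}_{E_i}\phi_w>0.$$

In the $\mathbb Z$-covering defined by $\theta$, the preimage of a circle $\gamma_i$ consists of $m_i$ lines. So the preimage of $N_i$ is a bundle over $E_i^\circ$ whose fibre is $m_i$ lines, and it has Euler characteristic $m_i\chi(E_i^\circ)$. The preimage of a gluing torus is such a bundle over a circle, and it has Euler characteristic $0$. By Mayer–Vietoris,
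$$\chi(X_w,\theta)=\sum_i m_i\,\chi(E_i^\circ).$$
The right side does not depend on $\theta$. ∎

**Proof of (1).** Let $w$ and $w'$ be generic, and join them by a smooth compact arc $J$ of generic values. By Lemma 1(b), $h$ takes only special values on $\widetilde C\cap E$. So $h(C\cap M)$ misses $J$ when $\varepsilon$ is small.

The map $h|_M$ is $\pi$ followed by the Hopf fibration, so it is a submersion off $C$. Thus $J$ consists of regular values of $h|_M$. By Ehresmann's theorem and isotopy extension, the oriented links $K_a=(h|_M)^{-1}(a)$, for $a\in J$, are ambient isotopic. All their weights equal $1$. This proves the first assertion.

Now let $w$ be generic, and suppose that a diffeomorphism $\psi$ of $M$ carries $K_w$ to $K_e$, respecting orientations and weights. Then $\Phi_e$ is reduced, and $\psi^*\theta_e$ takes the value $1$ on every positive meridian of $K_w$. (If one allows $\psi$ to reverse the orientation of $M$, use $-\psi^*\theta_e$ in that case. It defines the same covering space.) Lemmas 3 and 4 give
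$$d-I(\phi_e,C)=\chi(X_e,\theta_e)=\chi(X_w,\psi^*\theta_e)=\chi(X_w,\theta_w)=d-I(\phi_w,C).$$
By (4), the value $e$ is generic. ∎
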